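\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\cc{{\mathbb C}}
\def\qq{{\mathbb Q}}
\def\rr{{\mathbb R}}
\def\nn{{\mathbb N}}
\def\pp{{\mathbb P}}
\def\Osh{{\mathcal O}}
\def\R{{\mathcal R}}
\def\X{{\mathcal X}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\CH{\operatorname{CH}}
\def\vol{\operatorname{vol}}

\begin{document}
\title{Mori dream hypersurfaces in projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
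Let $Z$ be any normal $\qq$-factorial complex projective variety of
dimension at least three, and let $X$ be a very general, sufficiently
ample hypersurface. We prove that $X$ is a Mori dream space if and only
if $Z$ is a Mori dream space whose irrelevant locus has codimension at
least three. The same equivalence holds for rings of sections of line
bundles on an arbitrary normal projective variety of dimension at least
three. We give applications to complete intersections, with an explicit
bound on just one of the degrees.
\end{abstract}
\maketitle

\section*{Introduction}
A normal projective variety $Z$ is a Mori dream space when both its
class group and its Cox ring
\[
 \R(Z)=\bigoplus_{[D]\in\Cl(Z)}H^0(Z,\Osh_Z(D))
\]
are finitely generated. It is then a quotient of an open subset of
$\Spec\R(Z)$, whose complement, the irrelevant locus, has codimension
at least two. Let $X\subset Z$ be a general ample hypersurface with
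equation $f$. Following work of Hausen~\cite{Hau} and Jow~\cite{Jow},
Artebani and Laface~\cite[Theorem 2.1, Corollary 2.3]{AL} compared
$\R(X)$ with $\R(Z)/(f)$. If $Z$ is a Mori dream space with the same
class group as $X$, the two rings agree exactly when the irrelevant
locus has codimension at least three (up to normalization, see
Remark~\ref{norm}).

This does not decide whether $X$ is a Mori dream space if the codimension
is two, or if $Z$ is not a Mori dream space. In the first case $X$ can
be a Mori dream space, with new generators in its Cox ring:
see~\cite{Ott,HLU,PIS,DL,ALU}. On the other hand Ottem~\cite{Ott} proved
that very general hypersurfaces of high bidegree in $\pp^1\times\pp^n$
are not Mori dream spaces, and asked what happens in other Mori dream
spaces. Herrera, Laface and Ugaglia~\cite{HLU} gave an algorithm which,
starting from generators of $\R(Z)$, terminates exactly when $\R(X)$ is
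finitely generated.

Here we settle both cases in high degree. Let $Z$ be \emph{any} normal
$\qq$-factorial complex projective variety of dimension at least three,
and let $X$ be very general and sufficiently ample. We prove that
\[
 X\text{ is a Mori dream space}
 \iff
 \begin{array}{l}
 Z\text{ is a Mori dream space whose}\\
 \text{irrelevant locus has codimension}\geq 3.
 \end{array}
\]
So the standing hypothesis of~\cite{AL} and its condition on the
irrelevant locus both follow from the finite generation of $\R(X)$
alone. We deduce this from a theorem on rings of sections of line
bundles, where $Z$ is only required to be normal. The proof has three
steps. A result on zero-cycles, in the spirit of Nori's connectivity
theorem~\cite{No}, turns finite generation on $X$ into an identity
between volumes. By reduction modulo $p$, this identity gives sections
which annihilate the first cohomology of all line bundles on $Z$ at
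once. Finally, comparing two hypersurfaces of very different degrees, we
lift enough sections from one of them to $Z$.

Section 1 fixes the notation, and Sections 2 and 3 carry out the first
two steps. The main result, Theorem~\ref{main}, and its consequence for
Cox rings, Corollary~\ref{mds}, are proved in Section 4. In Section 5 we
treat complete intersections, with explicit bounds, and state what
remains open.

\section{Section rings of ample divisors}
From now on $Z$ is a normal complex projective variety and
$\Lambda\subset\Pic(Z)$ is a finitely generated subgroup which contains
an ample class, and whose numerically trivial elements are torsion.
Let $\hat Z\to Z$ be the torsor under $\Spec\cc[\Lambda]$ associated
with $\Lambda$, that is, the relative spectrum of
$\bigoplus_{D\in\Lambda}\Osh_Z(D)$; see~\cite{ADHL}. For a closed
subscheme $Y\subset Z$ with preimage $\hat Y$ we put
\[
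 H^i_*(Y):=H^i(\hat Y,\Osh)=\bigoplus_{D\in\Lambda}H^i(Y,D),
 \qquad R(Y):=H^0_*(Y).
\]
An open subset is \emph{big} if its complement has codimension at least
two. The variety $\hat Z$ is normal and quasi-affine. If $R(Z)$ is
finitely generated, then $\hat Z$ is big in $\Spec R(Z)$. Its complement
is the \emph{irrelevant locus}, and we write $\iota(Z)$ for its
codimension.

If $\dim Z\geq2$ and $X$ is a normal ample Cartier divisor, then
$\hat X$ is irreducible, since connected finite \'etale covers of $Z$
stay connected over $X$. If $\dim X\geq2$, this fact and the Hodge index
theorem show that $(X,\Lambda)$ satisfies the same hypotheses as
$(Z,\Lambda)$. When $X$ is defined by $f\in R(Z)$ we have an exact
sequence
\begin{equation}\label{seq}
 0\to R(Z)/(f)\to R(X)\to H^1_*(Z)\xrightarrow{f}H^1_*(Z)\to H^1_*(X).
\end{equation}

We fix a very ample $A\in\Lambda$ and call $I\subset R(Z)$ the ideal
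generated by $H^0(Z,A)$. The function $D\mapsto D\cdot A^{\dim Z-1}$ is
positive on non-torsion pseudoeffective classes, so it makes $R(Z)$ a
positively graded ring. The next lemma is the form in which we use the
argument of~\cite{Hau,Jow,AL}.

\begin{lemma}\label{finite}
Let $\dim Z\geq3$ and let $X$ be a normal ample divisor defined by
$f\in R(Z)$. The following are equivalent:
\begin{enumerate}
\item $R(X)$ is finitely generated and integral over $R(Z)/(f)$;
\item $R(Z)$ is finitely generated and $\iota(Z)\geq3$.
\end{enumerate}
In this case $R(X)$ is the normalization of $R(Z)/(f)$ and
$\iota(X)=\iota(Z)-1$.
\end{lemma}
\begin{proof}
If (i) holds, then $R(Z)/(f)$ is finitely generated by the Artin--Tate
lemma, and so is $R(Z)$ by induction on the degree. Thus we may assume
that $R(Z)$ is finitely generated. Let $V$ be the normalization of
$\Spec R(Z)/(f)$. As $f$ vanishes on the irrelevant locus, $\hat X$ is
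an open subset of $V$ whose complement has codimension $\iota(Z)-1$.
If $\iota(Z)\geq3$, then $R(X)=\Osh(V)$. Conversely (i) gives
$R(X)=\Osh(V)$, so $\hat X$ is big in $V$.
\end{proof}

A property holds for \emph{sufficiently ample} $w$ if there is a class
$w_0$ such that it holds whenever $w-w_0$ is nef. Sections are
\emph{very general} if their coordinates are algebraically independent
over a countable field of definition of the previously fixed data.

\begin{definition}
A class $w\in\Lambda$ is \emph{$m$-deep}, for a positive integer $m$, if
$w=m_1b_1+\dots+m_sb_s$ with integers $m_i\geq m$ and spanned classes
$b_i\in\Lambda$ which generate $\Lambda_\qq$.
\end{definition}

Every combination of such $b_i$ with positive coefficients is ample,
since it stays nef after subtracting a small multiple of $A$.

\begin{lemma}\label{ample}
Fix $m$. Every sufficiently ample $w\in\Lambda$ is $m$-deep and
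satisfies $H^0(Z,w)\subset I^m$.
\end{lemma}
\begin{proof}
By Fujita's vanishing theorem~\cite[Theorem 1.4.35]{Laz}, sufficiently
ample classes are $0$-regular with respect to $A$, and hence spanned.
The regularity of $w-mA$ gives the second claim. For the first, choose
spanned $b_1,\dots,b_s$ generating $\Lambda_\qq$ and spanned
representatives of the finite group $\Lambda/m\Lambda$. If $r$
represents $w$, then $w=(m+1)r+m\sum b_i+mb$ for some $b\in\Lambda$, and
$b$ is spanned when $w$ is sufficiently ample.
\end{proof}

\section{Zero-cycles on very general hypersurfaces}
In this section $\dim Z=n+1\geq3$ and $w=\sum_{i=1}^sm_ib_i$ is
$2n$-deep, with no $b_i$ trivial. A choice of base point free subspaces
of the $H^0(Z,b_i)$ gives a morphism $Z\to T:=\prod\pp^{r_i}$, and $w$
is the pull-back of $L:=\Osh_T(m_1,\dots,m_s)$. Put $W:=H^0(T,L)$ and
let $W'\subset H^0(Z,w)$ be any subspace containing the image of $W$.

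We fix a resolution $\tilde Z\to Z$ and keep the same names for
pull-backs. Chow groups have rational coefficients. Let $K$ be the
function field of $W'$ and $X_K\subset\tilde Z_K$ the zero locus of the
generic element of $W'$.

For smooth $Z$ and large degree, the next lemma follows from Nori's
theorem~\cite{No}. We adapt its proof by regularity, as in the effective
versions~\cite{Par,Nag}, but do most of the computation on $T$.

\begin{lemma}\label{nori}
If $\gamma\in\CH^n(\tilde Z)$ restricts to zero on $X_K$, then
$a\cdot\gamma=0$ for all $a\in\Lambda$.
\end{lemma}
\begin{proof}
If $s=1$ it is enough to take the degree of $\gamma|_{X_K}$, so let
$s\geq2$. For $V=T$ or $V=\tilde Z$, let $\X_V\subset V\times W$ be the
universal hypersurface. It is the total space of
$M:=\ker(W\otimes\Osh_V\to L)$.

The generic hypersurface for $W\oplus W'$ comes from $X_K$ by a field
extension. Specializing along a flag of subspaces from $W\oplus W'$ down
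to $W$~\cite[\S20.3]{Fu}, we find that $\gamma$ vanishes on the generic
fiber of $\X_{\tilde Z}\to W$. Hence it vanishes on the preimage of some
dense affine open set $U\subset W$.

Let $N:=\dim W$ and let $\nu$ be a constant volume form on $W$. We claim
that for each $i$ the class $\theta:=c_1(b_i)\wedge\nu$ maps to zero in
\begin{equation}\label{log}
 H^1\bigl(\tilde Z\times W,\Omega^{N+1}(\log\X_{\tilde Z})\bigr).
\end{equation}
Granting this, $\theta=\partial\omega$, where $\omega$ is a regular
$N$-form on $\X_{\tilde Z}$ and $\partial$ is the coboundary of the
residue sequence. Let $[\gamma]\in H^n(\tilde Z,\Omega^n)$ be the cycle
class~\cite{EZ}. Over $U$ we get
\[
 [\gamma]\cup\theta
 =\pm\partial\bigl([\gamma]|_{\X_{\tilde Z}}\cup\omega\bigr)=0
 \quad\text{in}\quad
 H^{n+1}(\tilde Z\times U,\Omega^{N+n+1})\cong H^0(U,\Omega^N).
\]
The left side is $\pm(b_i\cdot\gamma)\nu$, so the lemma follows.

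We now prove the claim. The vector fields on $V\times W$ which are
vertical over $V$ and tangent to $\X_V$ form the bundle $M\oplus\Osh$,
the second summand being spanned by the Euler field. This bundle has rank
$N$ and determinant $L^{-1}$. Therefore the filtration $F^\bullet$ of
$\Omega^{N+1}(\log\X_V)$ by the number of factors from $\Omega^1_V$ has
$F^0=F^1$ and
\[
 F^p/F^{p+1}\cong
 \Omega^p_V\otimes\textstyle\bigwedge^{p-1}(M\oplus\Osh)\otimes L .
\]
The class $\theta$ comes from $T\times W$, pull-back respects the
filtrations, and $F^{n+2}=0$ on $\tilde Z\times W$. So it suffices to
prove that
\begin{align}
 H^1(T,\Omega^p_T\otimes M^{\otimes j}\otimes L)&=0
 &&\text{for }0\leq j<p\leq n,\label{van1}\\
 H^1(\tilde Z,\omega_{\tilde Z}\otimes M^{\otimes j}\otimes L)&=0
 &&\text{for }0\leq j\leq n.\label{van2}
\end{align}
Indeed, by \eqref{van1} the image of $\theta$ in \eqref{log} comes from
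$H^1(\tilde Z\times W,F^{n+1})$, which is zero by \eqref{van2}.

The powers of the maximal ideal of a polynomial ring have linear
resolutions. Taking tensor products, $M^{\otimes j}$ has a finite left
resolution whose $k$-th term is a sum of bundles $\Osh_T(-u)$ with
$u\in\nn^s$ and $\sum u_i=j+k$. Next, $\Omega^p_T$ is a sum of external
products of bundles $\Omega^{p_i}_{\pp^{r_i}}$ with $\sum p_i=p$, and
each of these has a Koszul resolution whose $k$-th term is a sum of copies
of $\Osh(-p_i-1-k)$. Thus \eqref{van1} follows if
\[
 H^{k+1}\bigl(T,\Osh_T((m_i-p_i-1-u_i)_i)\bigr)=0
 \quad\text{whenever}\quad \textstyle\sum u_i=j+k.
\]
If such a group is not zero, the K\"unneth formula gives a non-empty set
$J$ of indices with $\sum_Jr_i=k+1$ and $m_i\leq p_i+u_i-r_i$ for
$i\in J$. Then $\sum_Jm_i\leq p+j-1<2n$, a contradiction.

In the same way \eqref{van2} reduces to
$H^{k+1}(\tilde Z,K_{\tilde Z}+E)=0$, where $E=\sum(m_i-u_i)b_i$,
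$\sum u_i=j+k$ and $k\leq n$. If $u_i<m_i$ for all $i$, this is
Kawamata--Viehweg vanishing. Otherwise $j=k=n$, one coefficient of $E$
is zero and the others are positive. As $s\geq2$, the class $E$ is
spanned and non-trivial, and the group is dual to $H^0(\tilde Z,-E)=0$.
\end{proof}

Let $f\in W'$ be very general, with zero loci $X\subset Z$ and
$\tilde X\subset\tilde Z$.

\begin{lemma}\label{delta}
There are linear maps $\delta_a:\CH_0(\tilde X)\to\qq$, depending
additively on $a\in\Lambda$, such that for all $a,b\in\Lambda$ and
$C\in\CH_1(\tilde X)$
\[
 \delta_w=\deg,\qquad
 \delta_a(b^n)=(a\cdot b^n)_Z,\qquad
 \delta_a(b\cdot C)=\delta_b(a\cdot C).
\]
\end{lemma}
\begin{proof}
As in~\cite{Voi}, we use that the universal hypersurface is a vector
bundle over $\tilde Z$. Hence the restriction
$\CH^*(\tilde Z)\to\CH^*(X_K)$ is surjective. By Lemma~\ref{nori} we may
define $\delta_a(\gamma|_{X_K}):=a\cdot\gamma$. The first two identities
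are then clear on $X_K$. For the third, write $C=\gamma|_{X_K}$: both
sides equal $a\cdot b\cdot\gamma$.

For a finite extension $K'/K$, compose $\delta_a$ with the push-forward
from $X_{K'}$ divided by $[K':K]$. By the projection formula this gives
maps with the same properties on $X_{\bar K}$. Finally, let $k_0$ be a
countable field of definition of the data. There is an isomorphism
$\bar K\cong\cc$ over $k_0$ which sends the coordinates of $W'$ to those
of $f$. It identifies the schemes $X_{\bar K}$ and $\tilde X$,
preserving degrees and the classes in $\Lambda$.
\end{proof}

We write $\vol_X(D)=\limsup_k n!\,h^0(X,kD)/k^n$, extended by homogeneity
and continuity to $\Lambda_\rr$. With the restricted volume in place of
$\vol_X$, the following formula always holds~\cite{BFJ,LM}. So it says
that almost all sections on $X$ come from $Z$.

\begin{proposition}\label{volume}
If $R(X)$ is finitely generated, then for every ample $D\in\Lambda$
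\[
 D^{n+1}=(n+1)\int_0^\infty\vol_X(D-tw)\,dt.
\]
\end{proposition}
\begin{proof}
We use the variation of GIT quotients of $\Spec R(X)$,
see~\cite{HK} and~\cite[\S3.1]{ADHL}. The cone
$\Gamma\subset\Lambda_\rr$ generated by the degrees of $R(X)$ is a finite
union of full-dimensional rational polyhedral chambers $\sigma$. Each
$\sigma$ gives a geometric quotient $X_\sigma$, which is normal and
projective. A multiple of any character $a\in\Lambda$ descends to a line
bundle on it, giving a linear map $a\mapsto a_\sigma\in\Pic(X_\sigma)_\qq$.
For rational $D\in\sigma$, the class $D_\sigma$ is the pull-back of the
tautological ample class under
\[
 X_\sigma\to X_D:=\Proj\textstyle\bigoplus_kH^0(X,kD),
\]
and this map is an isomorphism if $D$ is interior to $\sigma$. Since
$\hat X$ is big in $\Spec R(X)$, a big open subset
$U_\sigma\subset X_\sigma$ is also an open subset of $X$, and
$a_\sigma=a$ on $U_\sigma$.

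Choose a smooth projective variety $Y$ with birational morphisms to
$\tilde X$ and to all $X_\sigma$. Composing with push-forward, we regard
$\delta_a$ as a map on $\CH_0(Y)$; the identities of Lemma~\ref{delta}
still hold. Let $P_\sigma(a)$ be the pull-back of $a_\sigma$ to $Y$. For
rational $D\in\sigma$ the class $P(D):=P_\sigma(D)$ is pulled back from
$X_D$, so it does not depend on $\sigma$. Therefore
\[
 \Phi(D):=\delta_D\bigl(P(D)^n\bigr)
\]
extends to a continuous function on $\Gamma$ which is polynomial on each
chamber. If $D$ is ample, then $P(D)=D$ and $\Phi(D)=D^{n+1}$. If $D$ is
a rational point of the boundary of $\Gamma$, then $D|_X$ is not big.
Thus $\dim X_D<n$ and $P(D)^n=0$ in $\CH_0(Y)$. So $\Phi$ vanishes on
the boundary.

Let $D$ be a rational interior point of $\sigma$. A positive multiple of
$D_\sigma^{n-1}$ is represented by a general complete intersection curve.
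This curve lies in the big open subset of $U_\sigma$ over which
$Y\to X_\sigma$ is an isomorphism. Hence $C:=P(D)^{n-1}$ satisfies
$P_\sigma(a)\cdot C=a\cdot C$ in $\CH_0(Y)$ for all $a$. The derivative
of $\Phi$ in the direction $w$ is then
\begin{align*}
 \partial_w\Phi(D)
 &=\delta_w(P(D)^n)+n\,\delta_D(w\cdot C)\\
 &=\delta_w(P(D)^n)+n\,\delta_w(D\cdot C)
 =(n+1)\deg P(D)^n=(n+1)\vol_X(D).
\end{align*}
This is an identity of polynomials on each chamber. We conclude by
integrating along the half-line $D-tw$ until it leaves $\Gamma$.
\end{proof}

\section{Annihilators of cohomology}
Let $V$ be a normal projective variety of dimension $d$ over an
algebraically closed field, with a very ample class $A$.

\begin{definition}
Let $x_0,\dots,x_{d+1}\in H^0(V,A)$ map $V$ birationally onto a
hypersurface $G=0$ of $\pp^{d+1}$, and assume that $x_0,\dots,x_d$ have
no common zero. If the section
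$(\partial G/\partial x_{d+1})(x_0,\dots,x_{d+1})$ is not zero, we call
it a \emph{different} of $V$.
\end{definition}

All differents have the same degree. Over $\cc$, general projections show
that their common zeros lie in the singular locus of $V$. The next lemma
rests on the classical construction of test elements in tight closure
theory~\cite[\S6]{HH}.

\begin{lemma}\label{frob}
Assume that the ground field has characteristic $p>0$. Let $D$ be a line
bundle with $h^i(V,qD)=o(q^d)$ as $q$ runs over the powers of $p$. Then
multiplication by any different $g$ is zero on $H^i(V,D-A)$.
\end{lemma}
\begin{proof}
The map $\pi=(x_0:\dots:x_d):V\to\pp^d$ is finite and separable. Let $F$
be the $q$-th power Frobenius and $\mathcal G:=\pi^*F_*\Osh_{\pp^d}$. The
natural map $\mathcal G\to F_*\Osh_V$ is injective, since $\mathcal G$
is locally free and the map is generically an isomorphism.

Let $\Spec B$ be a standard chart of $\pp^d$, with preimage $\Spec C$.
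The ring $C^{1/q}$ is integral over the normal ring $B^{1/q}$. Its
fraction field is generated over that of $B^{1/q}$ by $x_{d+1}$, whose
minimal polynomial is still $G$. Euler's formula for the dual basis under
the trace gives $g\,C^{1/q}\subset B^{1/q}[x_{d+1}]$. Thus
multiplication by $g$ factors as
\[
 \mathcal G\to F_*\Osh_V\to\mathcal G(\deg g).
\]
The monomials of degree $q$ other than the $x_k^q$ give a direct summand
$\Osh_V(-A)^{\oplus r}$ of $\mathcal G$, with $r=\binom{q+d}{d}-d-1$.
Twist by $D$ and take cohomology. If $g$ is not zero on $H^i(V,D-A)$, we
obtain $h^i(V,qD)\geq r$ for all $q$, a contradiction.
\end{proof}

We return to $Z$. Let $w_1,\dots,w_c\in\Lambda$ be ample and spanned,
and let $f_j\in H^0(Z,w_j)$ be very general. The zero loci $X_j$ of
$f_1,\dots,f_j$ form a chain of normal varieties
\begin{equation}\label{chain}
 Z=X_0\supset X_1\supset\dots\supset X_c=X.
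\end{equation}

\begin{theorem}\label{ann}
Assume that $n:=\dim X\geq2$, that $w_c$ is $2n$-deep and that $R(X)$ is
finitely generated. Then every different of $X_j$ annihilates
$H^i_*(X_j)$ for $1\leq i\leq c-j$.
\end{theorem}
\begin{proof}
Proposition~\ref{volume} applies to $X\subset V:=X_{c-1}$ and $w:=w_c$.
Let $E\in\Lambda$ be very ample. The number $h^0(X,kE-lw)$ is
non-decreasing in $k$ and non-increasing in $l$. Comparing with Riemann
sums we get
\begin{equation}\label{sum}
 \sum_{l\geq0}h^0(X,kE-lw)\leq
 \frac{(E^{n+1})_V}{(n+1)!}\,k^{n+1}+o(k^{n+1}).
\end{equation}

Fix a different $g$ of $X_j$. Spread out $g$, the chain \eqref{chain}
and the inclusion $\hat X\subset\Spec R(X)$ over a finitely generated
subring of $\cc$. After localizing this ring, all the families are flat
with geometrically normal and integral fibers, and $\hat X$ is big in
each fiber of $\Spec R(X)$. So the reduction of $R(X)$ is the section
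ring of the reduction of $X$. In particular, reduction preserves
$h^0(X,D)$ for all $D\in\Lambda$ simultaneously. We now work over a
geometric closed point of the base, where \eqref{sum} is still valid.

Given $D\in\Lambda$, choose $m>0$ with $E:=D+mw$ very ample, both before
and after reduction. For large $k$ we have $H^1(V,kE)=0$. Thus
$h^1(V,kD)$ is at most the sum over $l\geq0$ of the dimensions of the
kernels of $H^1(V,kE-(l+1)w)\to H^1(V,kE-lw)$. By \eqref{seq} and
\eqref{sum},
\[
 h^1(V,kD)\leq\sum_{l\geq0}h^0(X,kE-lw)-h^0(V,kE)=o(k^{n+1}).
\]
By Lemma~\ref{frob} a different of $V$ annihilates $H^1_*(V)$.

Fix a norm on $\Lambda_\rr$ and put $|D|:=1+\|D\|$. Say that a variety
$Y$ satisfies $(*_i)$ if $h^i(Y,D)=O(|D|^{\dim Y-1})$ on $\Lambda$. This
holds if a non-zero section annihilates $H^i_*(Y)$, since $H^i_*(Y)$ is
then, up to a shift, a quotient of $H^{i-1}_*$ of its zero scheme. So
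$V$ satisfies $(*_1)$. If $Y'\subset Y$ are consecutive members of
\eqref{chain} and $v$ is the class of $Y'$, then
\begin{align*}
 h^1(Y,D)&\leq h^1(Y,D-mv)+\sum_{l=0}^{m-1}h^1(Y',D-lv),\\
 h^{i+1}(Y,D)&\leq h^{i+1}(Y,D+mv)+\sum_{l=1}^{m}h^i(Y',D+lv).
\end{align*}
The first terms on the right vanish for some $m=O(|D|)$. In the second
line this is Fujita's theorem, which holds in every characteristic. In
the first line it follows from duality and Fujita's theorem for the
cohomology sheaves of the dualizing complex of $Y$, because the one in
degree $-1$ is zero by normality. By descending induction, $X_j$
satisfies $(*_i)$ for $1\leq i\leq c-j$.

By Lemma~\ref{frob}, $g$ annihilates $H^i_*(X_j)$ over every closed
point of the base. For each fixed $D$, the rank of $g$ on $H^i(X_j,D)$
is constant on a dense open subset of the base. Hence it is zero over
$\cc$.
\end{proof}

\section{Hypersurfaces in normal projective varieties}
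We first study how sections extend from a hypersurface to its
infinitesimal neighborhoods. In the next three lemmas $\dim Z\geq3$ and
$X$ is a normal ample divisor defined by $f\in R(Z)$. We assume that
\begin{equation}\label{hyp}
 \begin{gathered}
 S:=R(X)\text{ is finitely generated, and}\\
 \text{every different of }Z\text{ annihilates }H^1_*(Z).
 \end{gathered}
\end{equation}
Let $S_j$ be the image of $R(jX)\to S$, so that
$S=S_1\supset S_2\supset\cdots$. For each $D$ we have $H^1(Z,D-jX)=0$
when $j$ is large, so $\bigcap_jS_j=R(Z)/(f)$. Cochains will be \v Cech
cochains of $\Osh_{\hat Z}$, for the preimage of a finite affine cover of
$Z$, with differential $d$.

\begin{lemma}\label{bounded}
The image of $H^1_*(Z)\to H^1_*(X)$ lies in a finitely generated
$S$-submodule $H$. Moreover $I^eH^1_*(Z)\subset fH^1_*(Z)$ for some
$e\geq1$.
\end{lemma}
\begin{proof}
The variety $Z$ is smooth at the smooth points of $X$. So there are
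linear combinations $g_1,g_2$ of differents whose divisors on $X$ have no
common component. Let $H\subset H^1_*(X)$ be the submodule annihilated by
both. It contains the image of $H^1_*(Z)$.

If a cocycle $\eta$ on $\hat X$ represents an element of $H$, write
$g_i\eta=d\beta_i$. Then $\eta\mapsto g_2\beta_1-g_1\beta_2$ defines an
$S$-linear map $H\to S/(g_1,g_2)$. If $\eta$ is in the kernel, we can
change the $\beta_i$ by elements of $S$ so that $\beta_1/g_1=\beta_2/g_2$.
This cochain is regular by normality, and its differential is $\eta$.
Hence the map is injective and $H$ is finitely generated. By Serre
vanishing $I^eH=0$ for some $e$, and we conclude by \eqref{seq}.
\end{proof}

\begin{lemma}\label{transfer}
Let $j\geq1$ and let $w'\in\Lambda$ be ample and spanned, with
$H^0(Z,w')\subset I^{2je+1}$. Let $X'\in|w'|$ be general. If
$S':=R(X')$ is finitely generated, then $S$ is a finite $S_j$-module.
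\end{lemma}
\begin{proof}
Let $f'$ define $X'$. By generality, $Y:=X\cap X'$ is normal and some
different $g$ of $Z$ does not vanish identically on it. The ring $R(Y)$
is a domain. Let $C\subset R(Y)$ be the subring generated by the images
of $S$ and $S'$. By \eqref{seq} and \eqref{hyp}, all elements of $gS$
and $gS'$ lift to $R(Z)$. Thus $gC$ is contained in both images, and $C$
is finite over each of $S$ and $S'$. Since $gs^k$ lifts for every
$s$ and $k$, the degrees of $S$ and $S'$ are pseudoeffective on $Z$. So
$S$, $S'$ and $C$ are positively graded.

Let $g_1,\dots,g_r$ be homogeneous generators of $I^{je}$ and write
$f'=\sum h_kg_k$ with homogeneous $h_k\in I^{je+1}$. Take a homogeneous
$s'\in S'$ and lift it to a homogeneous $0$-cochain $\sigma$. Then
$d\sigma=f'\xi$ for a cocycle $\xi$. Lemma~\ref{bounded}, applied $j$
times, gives homogeneous cochains with
\[
 g_k\xi=f^j\xi_k+d\beta_k .
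\]
Put $\tau:=\sum h_k\beta_k$. Then $d(\sigma-\tau)$ is divisible by $f^j$,
so $\sigma-\tau$ restricts on $X$ to an element $s\in S_j$ of the same
degree as $s'$. On $Y$ we have $\tau=s'-s\in C$.

The differential of $g_l\beta_k-g_k\beta_l$ is also divisible by $f^j$,
so this cochain restricts to an element of $S$. Restricting the identity
\[
 g_l\tau=f'\beta_l+\sum_kh_k(g_l\beta_k-g_k\beta_l)
\]
to $Y$, we obtain $(s'-s)I^{je}C\subset I^{je+1}C$. By the determinant
trick, $s'-s$ lies in the radical of $IC$.

Apply this to a finite set of generators $s'$ of $S'$ of positive degree.
Let $B\subset S_j$ be the algebra generated by the resulting elements
$s$, by $f'$ and by $H^0(Z,A)$. The radical of $B_+C$ contains all the
$s'$, so $C/B_+C$ has finite dimension. By the graded Nakayama lemma $C$
is finite over $B$, and so is its submodule $S/f'S$. Since $f'\in B_+$,
the same lemma shows that $S$ is finite over $B$.
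\end{proof}

\begin{lemma}\label{stable}
If $S$ is finite over $S_j$ for every $j$, then $S$ is finite over
$R(Z)/(f)$.
\end{lemma}
\begin{proof}
It is enough to show that the chain $(S_j)$ stabilizes. Each $S_j$ is
finitely generated by the Artin--Tate lemma.

Lift $b\in R(jX)$ to a cochain $\beta$ and write $d\beta=f^j\xi$. Then
$\partial_j(b):=[\xi|_{\hat X}]$ defines a derivation $R(jX)\to H$, whose
kernel is the image of $R((j+1)X)$. Its image $J_j$ is therefore an
$S_{j+1}$-module. Put $J_0:=0$. The kernel of $R(jX)\to S$ is
$fR((j-1)X)$, and $\partial_j(fb)=\partial_{j-1}(b)$. So
$J_{j-1}\subset J_j$, and $\partial_j$ induces a derivation
\[
 \kappa_j:S_j\to H/J_{j-1}
\]
with kernel $S_{j+1}$ and image $J_j/J_{j-1}$.

We claim that the finite map $\Spec S_j\to\Spec S_{j+1}$ is bijective,
with trivial residue field extensions. Let $O$ be a completed local ring
of $S_{j+1}$ and $O':=S_j\otimes_{S_{j+1}}O$. By flatness, $O$ is the
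kernel of the derivation of $O'$ induced by $\kappa_j$. Derivations kill
idempotents, so $O'$ is local. By Hensel's lemma the residue field of
$O'$ lifts to a finite extension, inside $O'$, of a coefficient field of
$O$. The derivation vanishes on this separable extension, which thus lies
in $O$. This proves the claim. We may therefore identify all the spaces
$\Spec S_j$, and lengths at a prime do not change under restriction of
scalars.

Let $J:=\bigcup J_j$ and let $N_j$ be the $S_j$-submodule of $H/J_{j-1}$
generated by $J/J_{j-1}$. It is finitely generated, and $N_{j+1}$ is an
$S_{j+1}$-submodule of $N_j/(J_j/J_{j-1})$. So the supports of the $N_j$
decrease and are eventually constant. Suppose that the limit is not
empty, and let $\mathfrak q$ be one of its generic points. For large $j$
the lengths at $\mathfrak q$ are finite and satisfy
\[
 \ell_{\mathfrak q}(N_{j+1})\leq
 \ell_{\mathfrak q}(N_j)-\ell_{\mathfrak q}(J_j/J_{j-1}).
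\]
Hence there is $k$ such that $(J_j/J_{j-1})_{\mathfrak q}=0$ for all
$j\geq k$. Then each element of $J/J_{k-1}$ is killed by an element
outside $\mathfrak q$, so $(N_k)_{\mathfrak q}=0$, a contradiction. Thus
for large $j$ we have $N_j=0$, that is $\kappa_j=0$ and $S_j=S_{j+1}$.
\end{proof}

\begin{theorem}\label{main}
Let $Z$ be a normal complex projective variety of dimension at least
three and let $\Lambda\subset\Pic(Z)$ be as in Section~1. Let
$w\in\Lambda$ be sufficiently ample, and let $X$ be defined by a very
general $f\in H^0(Z,w)$. The following are equivalent:
\begin{enumerate}
\item $R(X)$ is finitely generated;
\item $R(Z)$ is finitely generated and $\iota(Z)\geq3$;
\item $R(Z)$ is finitely generated and $R(X)$ is the normalization of
$R(Z)/(f)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{finite}, (ii) and (iii) are equivalent and imply (i). Let
$n:=\dim Z-1$. By Lemma~\ref{ample} we may assume that $w$ is $2n$-deep.

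Suppose first that $R(Z)$ is finitely generated and that (i) holds.
Choose a different $g$ of $Z$ which is not zero on $X$. By
Theorem~\ref{ann} and \eqref{seq} we have $gR(X)\subset R(Z)/(f)$. So
$R(X)$ is finite over this noetherian ring, and Lemma~\ref{finite} gives
(ii).

Suppose now that $R(Z)$ is not finitely generated. We must show that (i)
fails for all sufficiently ample classes. If it fails for all $2n$-deep
classes we are done. Otherwise fix one very general $X$, in a $2n$-deep
class, for which it holds. By Theorem~\ref{ann} this $X$ satisfies
\eqref{hyp}. By Lemma~\ref{finite} the ring $S=R(X)$ is not finite over
$R(Z)/(f)$. By Lemma~\ref{stable} there is a $j$ such that $S$ is not
finite over $S_j$. Every sufficiently ample $w'$ satisfies
$H^0(Z,w')\subset I^{2je+1}$. Lemma~\ref{transfer} then shows that
$R(X')$ is not finitely generated for general $X'\in|w'|$.
\end{proof}

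\begin{corollary}\label{mds}
Let $Z$ be a normal $\qq$-factorial complex projective variety of
dimension at least three. Let $X$ be defined by a very general section
$f$ of a sufficiently ample line bundle. Then $X$ is a Mori dream space
if and only if $Z$ is a Mori dream space whose irrelevant locus has
codimension at least three. In this case $\R(X)$ is the normalization of
$\R(Z)/(f)$.
\end{corollary}
\begin{proof}
For an ample and spanned class, the restriction $\Cl(Z)\to\Cl(X)$ to a
general member is an isomorphism if $\dim Z\geq4$~\cite[Theorem 1]{RS1}.
If $\dim Z=3$, it is an isomorphism for a very general member of a very
ample class, provided that the canonical sheaf twisted by this class is
spanned~\cite[Theorem 1]{RS2}. So $\Cl(Z)\cong\Cl(X)$ in our situation.
If this group is not finitely generated, neither variety is a Mori dream
space.

Otherwise take $\Lambda=\Pic(Z)$, which has finite index in $\Cl(Z)$.
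For $Y=Z$ or $X$, the ring $R(Y)$ is the ring of invariants of a finite
group acting on the domain $\R(Y)$. One is finitely generated if and only
if the other is~\cite[\S1.1.2]{ADHL}. The extension is then finite, so
the two irrelevant loci have the same codimension. The equivalence now
follows from Theorem~\ref{main}, which also shows that $\R(X)$ is finite
over $\R(Z)/(f)$. The map $\R(Z)/(f)\to\R(X)$ is injective and
birational, as one sees over the smooth locus of $Z$, and $\R(X)$ is
normal. This gives the last claim.
\end{proof}

\begin{remark}\label{norm}
By \eqref{seq} and Serre vanishing, $R(X)=R(Z)/(f)$ holds exactly when
$H^1_*(Z)=0$. This does not follow from $\iota(Z)\geq3$. Let $B$ be an
abelian variety of dimension at least five and Picard number one, and let
$Z$ be a general very ample hypersurface of $B/\pm1$. Then $Z$ is smooth
and $\Pic(Z)$ is finitely generated of rank one by~\cite{RS1}. So $Z$ is
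a Mori dream space whose irrelevant locus is a point. Its preimage in $B$
is an irregular \'etale double cover, so $H^1(Z,\tau)\neq0$ for a class
$\tau$ of order two. The normalization therefore cannot be omitted. The
proof of~\cite[Theorem 2.1]{AL}, in the arXiv version, extends functions
across a subset of codimension two and thus tacitly takes $\R(Z)/(f)$ to
be normal; compare the hypotheses of~\cite[Theorem 1]{HLU}.
\end{remark}

\section{Complete intersections}
Let $X\subset Z$ be a very general complete intersection of ample and
spanned classes $w_1,\dots,w_c\in\Lambda$, as in \eqref{chain}. We assume
that $n:=\dim X\geq2$ and that \emph{one} of the classes, say $w_c$, is
$2n$-deep.

\begin{theorem}\label{ci}
Assume that $R(Z)$ is finitely generated, or that $Z$ is smooth and all
the $w_j$ are sufficiently ample, in terms of $Z$ and $\Lambda$ only.
Then $R(X)$ is finitely generated if and only if $R(Z)$ is finitely
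generated and $\iota(Z)\geq c+2$.
\end{theorem}
\begin{proof}
The condition is sufficient by Lemma~\ref{finite}, applied $c$ times.
Conversely, let $R(X)$ be finitely generated. By the same lemma it is
enough to show that each $R(X_{j+1})$ is integral over
$R(X_j)/(f_{j+1})$.

Assume that $R(Z)$ is finitely generated. By Theorem~\ref{ann}, a
different of $X_j$ which is not zero on $X_{j+1}$ multiplies $R(X_{j+1})$
into $R(X_j)/(f_{j+1})$. By induction on $j$ the latter ring is
noetherian, so the extension is finite.

Assume now that $Z$ is smooth. Its differents have no common zero, so
the ideal they generate contains $I^e$, where $e$ depends only on $Z$ and
$A$. By Theorem~\ref{ann} and the restriction sequences, $I^{2^je}$
annihilates $H^i_*(X_j)$ for $1\leq i\leq c-j$. By Lemma~\ref{ample} we
may assume that all the $f_j$ lie in $I^{2^ce}$. Then
$f:=f_{j+1}=\sum h_kg_k$, where all $h_k$ and $g_k$ annihilate
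$H^1_*(X_j)$; we discard the terms which are zero on $X_j$.

Let $s\in R(X_{j+1})$ and lift it to a cochain $\sigma$ on $\hat X_j$.
Write $d\sigma=f\xi$ and $g_k\xi=d\beta_k$, and put
$\tau:=\sum h_k\beta_k$. Then $\sigma-\tau\in R(X_j)$. The cochain
$\eta_k$ with components $\xi_{uv}(\beta_{k,u}+\beta_{k,v})$ is a
cocycle, because $g_k\eta_k=d(\beta_k^2)$. We have
$d(\tau^2)=f\sum h_k\eta_k$, and $\sum h_k\eta_k$ is a coboundary. So the
restriction of $\tau^2$ to $X_{j+1}$ lifts to $R(X_j)$, and $s$ is
integral.
\end{proof}

For $\qq$-factorial $Z$ and $n\geq3$, Theorem~\ref{ci} becomes a
statement about Mori dream spaces exactly as in Corollary~\ref{mds}. The
next result requires only that $Z$ be normal.

\begin{theorem}\label{small}
If $\Lambda$ has rank at least two and $n\leq c+1$, then $X$ is not a
Mori dream space. In particular $X$ is not a Mori dream space when
$\Lambda$ has rank at least two, $X$ is a surface and one of the classes
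is $4$-deep.
\end{theorem}
\begin{proof}
Otherwise $R(X)$ is finitely generated, being a Veronese subalgebra of
$\R(X)$. Let $d:=n+c$. By Theorem~\ref{ann} we have $h^i(Z,kD)=o(k^d)$
for all $D\in\Lambda$ and $1\leq i\leq c$. By asymptotic Serre
duality~\cite{Ku} the same holds for $n\leq i\leq d-1$, and thus for all
$0<i<d$. Since the rank is at least two, there is $D\in\Lambda$ with
$D^d\neq0$ such that neither $D$ nor $-D$ is pseudoeffective. For this
$D$ the estimate also holds for $i=0$ and $i=d$. So $\chi(Z,kD)=o(k^d)$,
against the Riemann--Roch theorem.
\end{proof}

The inequality $n\leq c+1$ is optimal, since
$\iota(\pp^{c+1}\times\pp^{c+1})=c+2$.

\begin{remark}
For $n\geq3$, a general hypersurface of bidegree $(n,n)$ in
$\pp^1\times\pp^n$ is a Mori dream space~\cite[Theorem 1.1]{Ott},
although $\iota(\pp^1\times\pp^n)=2$. So the best constant in place of
$2n$ in the first case of Theorem~\ref{ci} lies between $n+1$ and $2n$;
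we have not determined it. Also, ``very general'' cannot be replaced by
``smooth'', in view of the special hypersurfaces of~\cite{PIS}.

Two further points remain open. Our proof of Theorem~\ref{main} gives no
explicit bound on $w$ when $R(Z)$ is not finitely generated, and for this
reason we do not obtain the second case of Theorem~\ref{ci} for singular
$Z$. Finally, Theorem~\ref{main} concerns Cartier classes, and we do not
know whether Corollary~\ref{mds} holds when $Z$ is not $\qq$-factorial.
\end{remark}

\end{document}
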